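\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\iv}[2]{\langle #1,#2\rangle}

\title{Windows into Relational Events by Vertex Elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bannister, DuBois, Eppstein and Smyth showed that a sequence of $m$ edges can be stored in linear space so that the number of components, and many other statistics, of the graph formed by any $w$ consecutive edges can be found in time $O(1+\log w/\log\log m)$. We give a simpler, self-contained proof with the same worst-case bounds. Components and tree components are both counted by eliminating the vertices one at a time, at a cost bounded by a harmonic sum. Queries are answered by a single wavelet tree, entered at a level determined by~$w$. The proof uses no matroids, dynamic trees, fusion trees or fractional cascading.
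\end{abstract}

\section{Introduction}

A log of messages between people determines a different network for every interval of time, and an analyst seldom knows beforehand which intervals will matter. Bannister, DuBois, Eppstein and Smyth~\cite{BDES} therefore proposed to preprocess the whole log for queries about arbitrary intervals. Their model has since been applied to further graph problems~\cite{CM}. Their main result provides sublogarithmic query time, typically with linear space and near-linear preprocessing, for counting:
\begin{itemize}
\item connected components, and components with or without cycles;
\item vertices by degree, and edges by multiplicity, reciprocation or number of neighbors;
\item vertices reachable from fixed sources along paths that move forward in time;
\item edges that complete a triangle.
\end{itemize}

Their proof reduces each statistic to dominance counting, by way of matroid rank or rectangle stabbing. It has two difficult parts. For components, it maintains maximum-weight bases of the graphic and bicircular matroids in link-cut trees~\cite{ST}, with a five-case update for the second matroid. For the query time, it divides a point set into bands of doubly exponential width, covers each band by overlapping copies of the fusion-tree-based structure of JaJa, Mortensen and Shi~\cite{JMS}, and joins the bands by fractional cascading. Lighter substitutes for link-cut trees are now available for the graphic matroid, due to Ding, Gu and Sun~\cite{DGS} and to Bicsi and Bud\u{a}u~\cite{BB}. The latter, the simplest we know, is a self-adjusting tree with a four-case access rule and a potential-function analysis. These structures solve an online problem, which is more than the theorem requires.

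We replace both difficult parts. For components (Section~\ref{sec:comp}) we maintain no spanning forest. One pass over the edges at a vertex removes that vertex from all windows at once, without increasing the number of edges. Removing vertices of low degree first takes time $O(m/n+m/(n-1)+\dots+m)=O(m\log n)$. Changing only the treatment of loops makes the same procedure count tree components. For queries (Appendix~\ref{sec:dom}) we add a string over a three-letter alphabet to each node of a wavelet tree. A search can then begin at a node whose width is comparable to that of the window. Degrees, multiplicities and reachability follow from one telescoping sum (Section~\ref{sec:sums}). All data structures beyond linked lists and radix sorting are constructed here.

Several ingredients are borrowed. The edge slide of Section~\ref{sec:comp} is the local move of Song et al.~\cite{Song}, also used in~\cite{DGS,BB}. Pivoting on the most recent element is folklore in competitive programming, where it is called the prefix linear basis. The harmonic bound for an elimination that adds no edges appears in the Laplacian solver of Kyng and Sachdeva~\cite{KS}, and the removal of low-degree independent sets is Kirkpatrick's~\cite{Kir}. A different offline approach to spanning trees, which recurses on the update sequence, is due to Eppstein~\cite{Epp}. Range counting with wavelet trees is standard~\cite{Cha,GGV,FMMN,BHMM}, and Gagie and K\"arkk\"ainen~\cite{GK} used overlapping blocks of many sizes to make colored range counting sensitive to the length of the range. Sections~\ref{sec:nbr}--\ref{sec:triad} use essentially the ideas of~\cite{BDES} and are included to make the proof complete.

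\section{Problem formulation}

A \emph{relational event graph} $G$ has vertex set $V=\{1,\dots,n\}$ and a sequence of edges $e_1,\dots,e_m$, each joining two different vertices. Edges may repeat. They may also be directed, although directions matter only for multiplicity, reciprocity and influence. A \emph{window} is an interval $[i,j]$ with $1\le i\le j\le m$. Its \emph{width} is $w=j-i+1$, and its \emph{slice} $G_{i,j}$ is the multigraph on $V$ with edges $e_i,\dots,e_j$. Vertices that meet no edge of $G$ contribute a constant to each count, so we assume that $n\le 2m$. As in~\cite{BDES}, the model of computation is the word RAM with $\Omega(\log m)$ bits per word.

The following statement collects Theorems 1--9 and Corollary~1 of~\cite{BDES}. Each statistic is defined in the section that treats it. The parameters $d,r,s$ and the influential vertices are fixed before preprocessing, and the parameters need not be constants.

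\begin{theorem}\label{thm:main}
For each statistic below there is a data structure of $O(S)$ words that returns its value on any slice of width $w$ in time $O(1+\log w/\log\log m)$. It is built by a reduction to dominance counting, taking time $O(T)$ and space $O(S)$, followed by $O(S\log m/\log\log m)$ further work. All bounds are deterministic and worst-case.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.62\textwidth}ll}
\hline
Statistic & $T$ & $S$\\
\hline
Vertices with exactly or at most $d$ incident edges, or distinct neighbors; edges of multiplicity exactly or at most $d$; distinct, repeated and reciprocated edges; reciprocity & $m$ & $m$\\
Components, nontrivial components, and their average sizes; tree, nontrivial tree and loopy components; loopy edges & $m\log n$ & $m$\\
Edges with exactly or at most $r$ past and $s$ future neighbors, including isolated edges & $(r+s+1)m$ & $m$\\
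Edges with exactly $d$ neighbors & $(d+1)m$ & $(d+1)m$\\
Influenced vertices & $m$ & $m$\\
Vertices influenced within $d\ge1$ hops & $dm$ & $m$\\
Triad closure events, where $h$ is the $h$-index of $G$ & $hm$ & $m$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The lower bounds of~\cite{BDES} and its alternative structure for weighted points are separate results, which we do not reprove.

\section{Interval sums}\label{sec:sums}

For integers $0\le a\le b\le m$, let $\iv ab$ be the function of the window $[i,j]$ that equals $1$ if $i\le a$ and $b\le j$, and $0$ otherwise. In particular $\iv 0b$ is identically zero. An \emph{interval sum} of size $N$ is a sum of $N$ terms $\pm\iv ab$. Evaluating it takes two \emph{dominance counting} queries: we count the positive and the negative intervals $[a,b]$ contained in the window.

Theorem~\ref{thm:dom} in the appendix answers these queries within the bounds of Theorem~\ref{thm:main}. To prove Theorem~\ref{thm:main} it thus suffices to \emph{reduce each statistic to interval sums}. By this we mean constructing, in time $O(T)$ and space $O(S)$, a constant number of interval sums whose values, together with $n$ and $w$, give the statistic in constant time. Theorems~\ref{thm:deg}--\ref{thm:triad} do this.

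\begin{lemma}\label{lem:reg}
Suppose that a process with steps $1,\dots,m$ makes $N$ writes to a collection of registers, all initially zero, and that step $k$ writes only integers in $[0,k]$. Then the number of registers that hold a value at least $i$ after step $j$ is an interval sum of size $2N$, which can be recorded in constant time per write.
\end{lemma}
\begin{proof}
When step $k$ changes a register from $a$ to $a'$, record $\iv{a'}k-\iv ak$. For a window $[i,j]$, the terms with $k>j$ vanish. The remaining terms of each register telescope, to $1$ if its value after step $j$ is at least $i$, and to $0$ otherwise.
\end{proof}

\section{Counting degrees and multiplicities}

Suppose that each edge $e_k$ produces one or two pairs (\emph{owner}, \emph{key}) at time $k$, where owners and keys are indices, vertices or pairs of vertices. Let $x_o$ be the number of distinct keys used by owner $o$ during the window, and put $A_d=\sum_o\min(x_o,d)$. The case $d=1$ is colored range counting~\cite{GJS}.

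\begin{lemma}\label{lem:lru}
For every $d$, we can write $A_d$ as an interval sum in $O(m)$ time and space.
\end{lemma}
\begin{proof}
Number the owners and the owner--key pairs by radix sorting. Scan the edges, keeping the $d$ most recently used keys of each owner in a doubly linked list. Give each pair a register, which holds the time of its last use if the key is on the owner's list, and zero otherwise. Each use moves one key to the front of a list and evicts at most one, so it takes constant time and at most two writes. After step $j$, the keys that $o$ has used in $[i,j]$ are its $x_o$ most recent ones. Hence exactly $\min(x_o,d)$ of its registers are at least $i$, and Lemma~\ref{lem:reg} applies.
\end{proof}

\begin{theorem}\label{thm:deg}
The degree, multiplicity and reciprocity statistics of Theorem~\ref{thm:main} reduce to interval sums in linear time and space.
\end{theorem}
\begin{proof}
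The number of owners with $x_o>d$ is $C_d=A_{d+1}-A_d$. Subtraction gives the number with $x_o=d$ or $x_o\le d$.

For degrees, let each endpoint of $e_k$ own the key $k$. For distinct neighbors, let each endpoint own the other. For multiplicities, let the ordered or unordered pair of endpoints own the key $k$. Then the slice has $C_0$ distinct edges, $w-C_0$ repeated edges, and $A_d-dC_d$ edges whose endpoint pair occurs at most $d$ times. For reciprocity, let the unordered pair own the ordered pair. Then $C_1$ pairs are joined in both directions and $C_0-C_1$ in just one, and these counts determine the reciprocity.
\end{proof}

\section{Counting components}\label{sec:comp}

A component is \emph{nontrivial} if it has more than one vertex, and \emph{loopy} if it is not a tree. Loops and pairs of parallel edges count as cycles. An edge of a slice is \emph{loopy} if it closes a cycle with earlier edges of the slice.

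We add an extra vertex $\infty$ and describe two versions of one algorithm. For a multigraph $H$ on vertex set $U\cup\{\infty\}$, where $U\subseteq V$, let $c(H)$ count the components that avoid $\infty$ in the first version, and the tree components that avoid $\infty$ in the second. In both versions put
\[
\nu(H)=|E(H)|-|U|+c(H).
\]

\begin{lemma}\label{lem:moves}
The following moves preserve $\nu$:
\begin{itemize}
\item[(a)] given two non-loop edges $vp$ and $vu$, replacing one of them by $pu$ (a \emph{slide});
\item[(b)] replacing a loop at $u\in U$ by a loop at $\infty$ in the first version, or by an edge $u\infty$ in the second;
\item[(c)] deleting a vertex of $U$ of degree at most one.
\end{itemize}
\end{lemma}
\begin{proof}
Move (a) preserves the vertex set and the number of edges of each component, and hence whether it is a tree. In the first version, move (b) does not affect connectivity. In the second, it affects only the components of $u$ and $\infty$, which are counted neither before nor after. In move (c), deleting an isolated vertex lowers $|U|$ and $c$ by one, and deleting a leaf lowers $|U|$ and $|E|$ by one and preserves~$c$.
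\end{proof}

The algorithm shrinks $U$ while rewriting the edges $e_1,\dots,e_m$. Each edge $e_k$ has its endpoints in $U\cup\{\infty\}$ and carries a \emph{stamp} $t_k\in[0,k]$. Loops occur only at $\infty$. A window $[i,j]$ selects the multigraph $H_{i,j}$ on $U\cup\{\infty\}$ formed by the edges $e_k$ with $i\le t_k$ and $k\le j$. Initially $U=V$ and $t_k=k$, so $H_{i,j}$ is $G_{i,j}$ together with the isolated vertex $\infty$.

To \emph{eliminate} a vertex $v\in U$, create a \emph{spare edge} $v\infty$ with stamp $0$. Then perform the following step for each edge $e_k=vu$ at $v$, in increasing order of $k$.
\begin{quote}
Let the spare edge be $vp$, with stamp $t$. Of the two edges $vp$ and $vu$, keep one with the larger stamp as the spare edge. Redefine $e_k$ to be $pu$, with stamp $\min(t,t_k)$. If this is a loop at a vertex of $U$, apply move (b) to it.
\end{quote}
Finally, discard $v$ and the spare edge.

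\begin{lemma}\label{lem:elim}
Eliminating a vertex preserves $\nu(H_{i,j})$ for every window $[i,j]$.
\end{lemma}
\begin{proof}
Consider the multigraph formed by those of $e_1,\dots,e_j$ and the spare edge whose stamps are at least $i$. It starts as the old $H_{i,j}$, and we follow it through the steps with $k\le j$. If $t$ and $t_k$ are both at least $i$, the step is move (a), possibly followed by move (b). Otherwise the multigraph does not change: the new $e_k$ is absent, and if one of $vp$ and $vu$ was present, it survives as the spare edge.

After these steps, the only possible edge at $v$ is the spare edge, so deleting $v$ is move (c). The result is the new $H_{i,j}$, because later steps do not alter $e_1,\dots,e_j$.
\end{proof}

\begin{lemma}\label{lem:time}
We can eliminate all the vertices of $V$ in $O(m\log n)$ time and linear space.
\end{lemma}
\begin{proof}
Keep degrees and unordered doubly linked incidence lists for all $m$ edges, regardless of stamps. Each step then takes constant time, but the edges at a vertex must first be sorted by index. We share the sorting among the vertices of a round.

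At the start of a round let $r=|U|$ and $D=4m/r\ge2$. At least $r/2$ vertices of $U$ have degree at most $D$. Greedily choose a maximal independent set $I$ among them. At most $K=|I|D$ edges meet $I$. Each chosen vertex excludes at most $D$ others, so $|I|(D+1)\ge r/2$ and $K\ge r/4$. Also $K\ge D$, so $K^2\ge rD/4=m$. Therefore $O(K)$ time suffices to find $I$ and to sort the edges that meet it, by a two-pass radix sort with $O(\sqrt m)$ buckets. Now eliminate the vertices of $I$. By independence, eliminating one of them does not change the edges at another, so the sorted order remains valid.

The round takes time $O(K)$, which is $O(m/r)$ per eliminated vertex. A vertex eliminated when $r'\le r$ vertices remain thus costs $O(m/r')$, and $\sum_{r'=1}^n m/r'=O(m\log n)$.
\end{proof}

\begin{theorem}\label{thm:comp}
The component statistics of Theorem~\ref{thm:main}, and the number of loopy edges, reduce to interval sums in $O(m\log n)$ time and linear space.
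\end{theorem}
\begin{proof}
Let $c$ be the number of components of $G_{i,j}$ in the first version, and its number of tree components in the second. Initially $\nu(H_{i,j})=w-n+c$. Once $U$ is empty, $\nu(H_{i,j})$ is just the number of edges of $H_{i,j}$. By Lemma~\ref{lem:elim}, the final stamps therefore satisfy
\[
c=n-w+\sum_{k=1}^m\iv{t_k}k .
\]
Lemma~\ref{lem:time} computes these stamps within the stated bounds.

Let $c_1$ and $c_2$ be the values of $c$ in the two versions, and let $z$ be the number of isolated vertices, given by Theorem~\ref{thm:deg}. The slice has $c_1-z$ nontrivial components, $c_2-z$ nontrivial trees, $c_1-c_2$ loopy components and $w-n+c_1$ loopy edges. The two average sizes are $n/c_1$ and $(n-z)/(c_1-z)$.
\end{proof}

For example, take the triangle $e_1=xy$, $e_2=yz$, $e_3=zx$. Eliminating $x$ turns $e_3$ into a second copy of $yz$, with stamp $1$, and eliminating $y$ turns it into a loop at $z$. The final stamps are $(0,0,1)$ in the first version and $(0,0,0)$ in the second. For the window $[1,3]$ the formula gives one component and no tree component.

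\section{Counting neighboring edges}\label{sec:nbr}

Two edges are \emph{neighbors} if they share an endpoint. A neighbor of $e_k$ is a \emph{past} or a \emph{future} neighbor according as its index is smaller or larger than $k$.

\begin{theorem}\label{thm:nbr}
Counting the edges of a slice that have exactly, or at most, $r$ past and $s$ future neighbors in it reduces to interval sums in $O((r+s+1)m)$ time and linear space. Counting those with exactly $d$ neighbors reduces to interval sums in $O((d+1)m)$ time and space.
\end{theorem}
\begin{proof}
Fix $k$ and put $a_0=b_0=k$. Let $a_1,a_2,\dots$ be the indices of the past neighbors of $e_k$ in decreasing order, padded with $0$. Let $b_1,b_2,\dots$ be those of its future neighbors in increasing order, padded with $m+1$. Merging the incidence lists of its two endpoints outward from $k$ produces these numbers in constant time each.

The edge lies in the slice and has exactly $r$ past and $s$ future neighbors there if and only if $a_{r+1}<i\le a_r$ and $b_s\le j<b_{s+1}$. The indicator of this condition is
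\[
\iv{a_r}{b_s}-\iv{a_{r+1}}{b_s}-\iv{a_r}{b_{s+1}}+\iv{a_{r+1}}{b_{s+1}},
\]
where terms with second entry $m+1$ are omitted. Sum over $k$. For ``at most'', replace $a_r$ and $b_s$ by $k$. For isolated edges take $r=s=0$. For $d$ neighbors, run each merge once and sum over $r+s=d$.
\end{proof}

\section{Counting influenced vertices}

Fix a set of \emph{influential} vertices. A \emph{journey} is a nonempty walk that starts at one of them and has strictly increasing edge indices. A vertex is \emph{influenced} in a slice if some journey in the slice ends there. We treat an undirected edge as two opposite arcs with the same index.

\begin{theorem}\label{thm:inf}
Counting influenced vertices reduces to interval sums in linear time and space. If journeys are limited to $d$ edges, the reduction takes $O(dm)$ time and linear space.
\end{theorem}
\begin{proof}
For an arc $\alpha$, let $\sigma(\alpha)$ be the largest starting index of a journey that ends with $\alpha$, or $0$ if there is none. Scan the edges, keeping in register $R(v)$ the maximum of $\sigma$ over the arcs into $v$ seen so far. If $\alpha$ has index $k$ and tail $u$, then $\sigma(\alpha)$ is $k$ when $u$ is influential, and otherwise it is the value of $R(u)$ before step $k$. Vertex $v$ is influenced in $G_{i,j}$ exactly when $R(v)\ge i$ after step $j$, so Lemma~\ref{lem:reg} applies. (To count the influential vertices always, or never, omit their registers and add a constant.)

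Define $\sigma_\ell$ in the same way for journeys of at most $\ell$ edges, with $\sigma_0=0$. The same scan computes $\sigma_\ell$ if the registers hold the running maxima of $\sigma_{\ell-1}$. Make $d$ scans, retaining only the last two arrays, and apply Lemma~\ref{lem:reg} to the running maxima of $\sigma_d$.
\end{proof}

\section{Counting triad closures}\label{sec:triad}

An edge of a slice is a \emph{triad closure event} if it forms a triangle with two earlier edges of the slice. The \emph{$h$-index} of $G$ is the largest $h$ for which some $h$ vertices each have at least $h$ distinct neighbors. (Counting degrees with multiplicity could only increase it.) Following~\cite{ES,BDES}, call a vertex \emph{high} if it has more than $h$ neighbors, and \emph{low} otherwise. At most $h$ vertices are high.

\begin{theorem}\label{thm:triad}
Counting triad closure events reduces to interval sums in $O(hm)$ time and linear space.
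\end{theorem}
\begin{proof}
Scan the edges. Let $L(xy)$ be the index of the latest copy of $xy$ seen so far, or $0$ if there is none. For each pair $xy$ adjacent in $G$, store $L(xy)$ and
\[
P(xy)=\max_{z\text{ low}}\min\bigl(L(xz),L(zy)\bigr).
\]
On reaching $e_k=uv$, compute $\Delta_k=\max_z\min(L(uz),L(zv))$ from $P(uv)$ and the high vertices. The required count is $\sum_k\iv{\Delta_k}k$. Next set $L(uv)=k$. If $v$ is low, replace $P(ux)$ by $\max(P(ux),L(vx))$ for each neighbor $x$ of $v$ that is adjacent to $u$. Do the same with $u$ and $v$ exchanged.

This takes $O(h)$ operations and pair lookups per edge. The pairs to be looked up do not depend on the stored values. We can therefore locate them in batches of $m$, in $O(m)$ time and space per batch, by radix sorting them together with the adjacent pairs.
\end{proof}

\section{Conclusions}

The two difficult parts of the theorem of~\cite{BDES} come down to a rule for eliminating a vertex and a way of starting a wavelet tree search below the root.

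If expected time is acceptable, the rounds and sorting of Lemma~\ref{lem:time} can also be dropped. Order $V$ uniformly at random, put $\infty$ last, and give every vertex of $V$ its own spare edge. Take $e_1,e_2,\dots$ in turn, and apply the elimination step at the earlier endpoint of the current edge until both of its endpoints are $\infty$. This performs the same steps as eliminating the vertices in the chosen order. When $r$ vertices remain, the edges do not depend on the order of those $r$ vertices, so the next one has expected degree at most $2m/r$. The expected time is again $O(m\log n)$. This online variant is close to the stitching operation of~\cite{DGS} and to folklore union--find structures with random priorities. Our deterministic algorithm, unlike those of~\cite{DGS,BB}, needs the whole sequence in advance, as the model of~\cite{BDES} allows.

\appendix
\section{Window-sensitive interval counting}\label{sec:dom}

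Let $B$ be the least power of two that is at least $\max(4,\sqrt{\log_2 m})$, so that $\log B=\Theta(\log\log m)$. We begin with the usual two-level counters~\cite{Jac,FMMN}.

\begin{lemma}\label{lem:string}
A string of length $M\le m^{O(1)}$ over $\{0,\dots,B-1\}$ can be stored in $O(M\log B+m)$ bits, in time $O(M+m)$, so that the letters of any substring that exceed, or equal, a given value can be counted in constant time.
\end{lemma}
\begin{proof}
By subtraction, it suffices to count the letters of a prefix that are at least a given value $c$. At every multiple of $B^3$, store this count for all $B$ values of $c$, in $O(B\log m)=O(B^3)$ bits. At every multiple of $B$, store the counts since the last multiple of $B^3$, together with the next $B$ letters, in $O(B\log B)$ bits. A block of $B$ letters occupies $o(\log m)$ bits, so one table of size $m^{o(1)}$ holds the counts for all prefixes of all possible blocks. A query adds two stored counts and one table entry. The counters are built in one scan, in $O(B)$ time per block.
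\end{proof}

\begin{theorem}\label{thm:dom}
Any multiset of $N\le m^{O(1)}$ integer intervals $[a,b]\subseteq[0,m]$ can be stored in $O(N+m)$ words, in time $O(m+N\log m/\log\log m)$, so that the intervals contained in a window of width $w$ can be counted in time $O(1+\log w/\log\log m)$.
\end{theorem}
\begin{proof}
Sort the intervals by $b$, and tabulate the number $F(x)$ of intervals with $b<x$, for $0\le x\le m+1$. Write $x_\ell=\lfloor x/B^\ell\rfloor$. For each level $0\le\ell\le\lceil\log_B m\rceil$ and each $0\le q\le m_\ell$, form two strings, taking the intervals in sorted order:
\begin{itemize}
\item The \emph{digit string} $X_{\ell,q}$, for $\ell\ge1$, has the letter $a_{\ell-1}\bmod B$ for each interval with $a_\ell=q$. These strings form a wavelet tree.
\item The \emph{entry string} $Y_{\ell,q}$ has a letter for each interval with $b_\ell\in\{q,q+1\}$. The letter is $0$, $1$ or $2$ according as $a_\ell<q$, $a_\ell=q$ or $a_\ell>q$.
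\end{itemize}
Each interval contributes at most three letters per level, and a level is built by one pass that distributes them to their strings. There are $O(m)$ strings, of total length $O(N\log_B m)$. Store their concatenation by Lemma~\ref{lem:string}, along with the position where each begins. This takes $O((N+m)\log m)$ bits and the stated time.

For a window $[i,j]$, define
\[
g_\ell=\#\{[a,b]: b\le j,\ a_\ell>i_\ell\},\qquad
p_\ell=\#\{[a,b]: b\le j,\ a_\ell=i_\ell\}.
\]
The answer is $g_0+p_0$.

Begin at the least $\ell$ with $B^\ell\ge w$, and let $q=i_\ell$. Every interval counted by $g_\ell$ or $p_\ell$ has $qB^\ell\le a\le b\le j$. Since $j<i+B^\ell$, we have $j_\ell\le q+1$. Hence the intervals with $qB^\ell\le b\le j$ correspond to the first $F(j+1)-F(qB^\ell)$ letters of $Y_{\ell,q}$. The numbers of twos and ones in this prefix are $g_\ell$ and $p_\ell$.

To descend from a level $\ell\ge1$, note that the intervals counted by $p_\ell$ correspond to the first $p_\ell$ letters of $X_{\ell,i_\ell}$. Of these letters, $g_{\ell-1}-g_\ell$ exceed $i_{\ell-1}\bmod B$, and $p_{\ell-1}$ equal it. Each level thus takes constant time, and we reach level $0$ after $\lceil\log_B w\rceil$ descents.
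\end{proof}

\end{document}
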